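# Exact formulas for every number of squares, singular series, Hankel minors, and 2-adic congruences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milne expressed the generating functions for sums of $4n^2$ and $4n(n+1)$ squares as $n\times n$ Hankel determinants of Lambert series. We obtain a formula without cusp forms for every number $s$ of squares, odd or even, in which each term has only two Eisenstein factors. For $s\ge 8$, the number of representations is a uniquely determined rational combination of $\lfloor s/8\rfloor$ convolutions of two singular series. One factor does not suffice when $s>8$. We also determine, for every $n\ge2$, the span of all $n\times n$ minors of Milne's first Hankel matrix. This extends his $4n^2$ squares identity, and the corresponding Kac–Wakimoto identity, to $4n^2+8j$ squares or triangular numbers for all $j\ge0$. The proofs rest on congruences modulo powers of $2$ that hold in both integral and half-integral weight.

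## 1. Introduction

This paper gives an exact formula, free of cusp forms, for the number of representations of an integer as a sum of $s$ squares, for every $s$. Each term is a product of two Eisenstein series. We also place Milne's $4n^2$ squares determinant in a two-parameter family of identities for $4n^2+8j$ squares. Both results have counterparts for triangular numbers.

With $q=e^{\pi i\tau}$ and $\operatorname{Im}\tau>0$, put

$$\vartheta_2=\sum_{j\in\mathbb Z}q^{(j+1/2)^2},\qquad \vartheta_3=\sum_{j\in\mathbb Z}q^{j^2},\qquad \vartheta_4=\vartheta_3(-q),$$

and write $\vartheta_3^s=\sum_{N\ge0} r_s(N)q^N$. For $s\ge5$, Hardy's singular series [8] is

$$\delta_s(N)=\frac{\pi^{s/2}N^{s/2-1}}{\Gamma(s/2)}\sum_{c\ge1}\ \sum_{\substack{h \bmod c\\ (h,c)=1}}\Big(\frac1c\sum_{j \bmod c}e^{2\pi ihj^2/c}\Big)^s e^{-2\pi ihN/c}.$$

Set $\delta_s(0)=1$ and $\mathcal S_s=\sum_{N\ge0}\delta_s(N)q^N$. Then $\mathcal S_s$ is the Eisenstein series for which $\vartheta_3^s-\mathcal S_s$ is a cusp form [8, 16]. For $s\le4$ we put $\mathcal S_s=\vartheta_3^s$ and $\delta_s=r_s$. The numbers $\delta_s(N)$ are divisor sums for even $s$ and generalized class numbers for odd $s\ge3$; see Section 2. One has $\vartheta_3^s=\mathcal S_s$ for $s\le8$, and Rankin [15] showed that this fails for every $s>8$.

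Milne [13] removed the cusp forms for two infinite families of $s$. Let $B_k$ be the Bernoulli numbers, and put

$$\mu_m=\frac{(2^{2m}-1)B_{2m}}{4m}+\sum_{r\ge1}\frac{r^{2m-1}q^r}{1+(-q)^r},\qquad m\ge1. \tag{1.1}$$

After the change $q\mapsto -q$, his Theorem 5.3 reads

$$\vartheta_3^{4n^2}=2^{2n^2+n}\prod_{r=1}^{2n-1}(r!)^{-1}\cdot\det(\mu_{i+j-1})_{1\le i,j\le n}. \tag{1.2}$$

A second Hankel matrix gives $4n(n+1)$ squares. Milne and, independently, Zagier [19] proved the companion identities for triangular numbers conjectured by Kac and Wakimoto [10]. Further proofs are due to Ono [14] and Rosengren [17], who also stated a formula for $2n^2$ squares. In these formulas the number of factors grows like $\sqrt s$.

Chan and Chua [3] conjectured formulas with two factors, one for each even residue class of $s$ modulo $8$. Imamoğlu and Kohnen [9] found a two-factor formula for $8\mid s$, and Tasaka [18] proved the Chan–Chua conjecture in that case. Fukuhara and Yang [7] treated $4\mid s$. In integral weight there are also general spanning theorems for products of two Eisenstein series [2, 6]. These results use Rankin's method and Euler products, which are not available in the same form in half-integral weight. We know of no earlier two-factor formula for infinitely many odd $s$.

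Our first result covers all $s$.

**Theorem 1.1.** *Let $s\ge8$ and $J=\lfloor s/8\rfloor$. For $1\le j\le J$ put $w_j=8j$ if $8\nmid s$, and $w_j=8j-2$ if $8\mid s$. There are unique rational numbers $c_1,\dots,c_J$ such that*

$$\vartheta_3^s=\sum_{j=1}^Jc_j\,\mathcal S_{w_j}\mathcal S_{s-w_j}. \tag{1.3}$$

*Equivalently, for all $N\ge0$,*

$$r_s(N)=\sum_{j=1}^Jc_j\sum_{n=0}^N\delta_{w_j}(n)\,\delta_{s-w_j}(N-n). \tag{1.4}$$

*The equations (1.4) with $0\le N<J$ form a nonsingular linear system for the $c_j$.*

By Rankin's theorem, two factors is the least possible number for every $s>8$. Two examples are

$$15\,\vartheta_3^{17}=16\,\mathcal S_8\mathcal S_9-\mathcal S_{16}\mathcal S_1,\qquad 63\,\vartheta_3^{18}=80\,\mathcal S_8\mathcal S_{10}-17\,\mathcal S_{16}\mathcal S_2 .$$

Our second result finds all the powers of $\vartheta_3$ that minors of a given size in Milne's matrix can produce.

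**Theorem 1.2.** *Let $n\ge2$. The series $\vartheta_3^s$ is a rational linear combination of $n\times n$ minors of the infinite matrix $(\mu_{i+j-1})_{i,j\ge1}$ if and only if $s=4n^2+8j$ for some integer $j\ge0$.*

For $j=0$ there is only one minor of the right weight, and it is the determinant in (1.2).

Both theorems follow from statements about whole spaces of modular forms, Theorems 4.1 and 5.1. The main ingredient is that the operator $\sum a_nq^n\mapsto\sum a_{4n}q^n$ has rank one modulo $2$ on a suitable lattice. This determines our Eisenstein series modulo $2$.

The closest earlier argument is that of Bachmann and van Ittersum [1]. They use a Hecke operator of rank one modulo $2$ to reduce the Eisenstein series of level one to power sums, and so reprove the spanning theorem for $SL_2(\mathbb Z)$. Lemma 3.1 and parts (b)–(d) of Theorem 4.1 follow the same plan at level four, including half-integral weight. Part (a) needs a finer estimate, and Theorem 1.2 needs a bordering argument for minors.

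Two things are not achieved here. Our coefficients are quotients of determinants, and we have no product formula for them like the one in (1.2). We also leave open the analogue of Theorem 1.2 for Milne's second matrix when $n\ge3$.

Section 2 introduces eight families of Eisenstein series, and Section 3 proves their congruences. Sections 4 and 5 prove Theorems 1.1 and 1.2. Section 6 lists explicit cases.

## 2. Eisenstein series and Lambert series

In this section we define the Eisenstein series we need and relate them to Lambert series. Recall that $\vartheta_3^4=\vartheta_2^4+\vartheta_4^4$. Put

$$\lambda=\vartheta_2^4/\vartheta_3^4=16q+\cdots,\qquad t=1-2\lambda,\qquad x=\lambda(1-\lambda),$$

so that $t^2=1-4x$. For a polynomial $P$ write $P^*(\lambda)=P(1-\lambda)$. Let

$$R_d=\operatorname{span}_{\mathbb Q}\{(\vartheta_4^4-\vartheta_2^4)^{d-2l}\vartheta_3^{8l}:0\le l\le d/2\}.$$

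Thus $R_d$ consists of the series $\vartheta_3^{4d}P(\lambda)$ with $P\in\mathbb Q[\lambda]$, $\deg P\le d$ and $P^*=(-1)^dP$. Its dimension is $\lfloor d/2\rfloor+1$.

We use the following standard facts [11, Chapters III–IV], [16, Chapter 7].

1. The modular forms of weight $w/2$ on $\Gamma(2)$ with the multiplier of $\vartheta_3^w$ form the space $M_w=\{\vartheta_3^wP(\lambda):\deg P\le w/4\}$. In the variable $\tau/2$ this is $M_{w/2}(\Gamma_0(4))$. Up to nonzero constants, the three cusp values are $P(0)$, $P(1)$, and the coefficient of $\lambda^{w/4}$ in $P$. The last is $0$ unless $4\mid w$.

2. For $w\ge5$, the space $M_w$ is the direct sum of the cusp forms and their orthogonal complement $\mathrm{Eis}_w$, which is spanned by Eisenstein series. So every system of cusp values occurring in $M_w$ belongs to exactly one element of $\mathrm{Eis}_w$.

3. The involution $Wf(\tau)=(\tau/i)^{-w/2}f(-1/\tau)$ sends $\vartheta_3^wP$ to $\vartheta_3^wP^*$. The operator $U:\sum a_nq^n\mapsto\sum a_{4n}q^n$ acts on $M_w$. Both preserve $\mathrm{Eis}_w$, because their adjoints $W$ and $WUW$ preserve cusp forms.

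We also use the multiplicative map $Tf(\tau)=(\tau/i)^{-w/2}f(1-1/\tau)$, which gives the expansion at the third cusp. It satisfies

$$T\vartheta_3=\vartheta_2,\qquad T(\vartheta_4^4-\vartheta_2^4)=\vartheta_3^4+\vartheta_4^4. \tag{2.1}$$

**Definition 2.1.** Let $1\le\rho\le8$, $i\ge0$ and $w=\rho+4i$. For $w\ge5$, let $G_{\rho,i}=\vartheta_3^wg_{\rho,i}(\lambda)$ be the element of $\mathrm{Eis}_w$ with

$$g_{\rho,i}(0)=1,\qquad g_{\rho,i}(1)=(-1)^i,\qquad \deg g_{\rho,i}<w/4 .$$

For $w\le4$ put $G_{\rho,0}=\vartheta_3^\rho$ and $g_{\rho,0}=1$.

Comparing cusp values gives

$$G_{\rho,2j}=\mathcal S_{\rho+8j},\qquad g_{\rho,i}^*=(-1)^ig_{\rho,i}. \tag{2.2}$$

The degree of $g_{\rho,i}$ is less than $i+2$ and has the parity of $i$, so it is at most $i$. Section 3 shows that $g_{\rho,i}$ has rational coefficients. Hence $G_{\rho,i}\in\vartheta_3^\rho R_i$.

For even $k=2m\ge4$ write

$$F(q)=1-\frac{2k}{B_k}\sum_{n\ge1}\sigma_{k-1}(n)q^n,\qquad F_j=F(q^j).$$

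Then $F_1,F_2,F_4\in \mathrm{Eis}_{2k}$. The transformation law and the Hecke relation for $F$ give

$$WF_1=(-1)^m2^kF_4,\qquad WF_2=(-1)^mF_2,\qquad F_1+F(-q)=(2+2^k)F_2-2^kF_4. \tag{2.3}$$

**Lemma 2.2.** *For $k=2m\ge4$,*

$$(2^k-1)G_{4,m-1}=2^kF_4-F_1,\qquad (2^k-1)G_{8,m-2}=2^kF_2-F(-q). \tag{2.4}$$

*For every $m\ge1$,*

$$\mu_m=\frac{(2^{2m}-1)B_{2m}}{4m}\,G_{4,m-1},\qquad T\mu_m=2(-1)^{m-1}\sum_{r\ge1\ \mathrm{odd}}\frac{r^{2m-1}q^r}{1-q^{2r}}. \tag{2.5}$$

*Proof.* By (2.3), the right sides in (2.4) are eigenvectors of $W$ with eigenvalues $(-1)^{m-1}$ and $(-1)^m$. Both have constant term $2^k-1$. Since $Tf=W(f(-q))$, their images under $T$ are

$$(-1)^m\big(F_1-F(-q)\big)\quad\text{and}\quad(-1)^m2^k(F_2-F_4).$$

These have constant term $0$, which proves (2.4).

The Lambert series in (1.1) equals $\sum_n\sigma_{k-1}(n)(q^n-2^kq^{4n})$, so (2.5) follows for $m\ge2$. For $m=1$, (2.5) consists of the four squares identity of Jacobi and the four triangles identity of Legendre. ∎

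For reference, here are the classical evaluations of the singular series. They are used only in the examples. For even $k\ge2$,

$$\mathcal S_{2k}=1+\frac{2k}{(2^k-1)|B_k|}\sum_{r\ge1}\frac{r^{k-1}q^r}{1-(-1)^{k/2}(-q)^r}.$$

For odd $k\ge3$, with $E_{k-1}$ the Euler number,

$$\mathcal S_{2k}=1+\frac4{|E_{k-1}|}\sum_{r\ge1}\left(\frac{(2r)^{k-1}q^r}{1+q^{2r}}+(-1)^{r+(k+1)/2}\frac{(2r-1)^{k-1}q^{2r-1}}{1-q^{2r-1}}\right).$$

For $r\ge1$, with Cohen's generalized class numbers $H(r,N)$ and $\varepsilon=(-1)^{r(r+1)/2}$ (see [4, 12]),

$$\delta_{2r+1}(N)=\frac{H(r,4N)+\varepsilon2^rH(r,N)}{(1+\varepsilon2^r)\,\zeta(1-2r)}.$$

## 3. Congruences modulo powers of 2

In this section we determine the polynomials $g_{\rho,i}$ modulo $2$. Let $v$ be the $2$-adic valuation and $\mathcal O$ the ring of rational numbers with odd denominator. Let $L_w$ be the $\mathcal O$-span of the forms $\vartheta_3^{w-4j}\vartheta_2^{4j}$, $0\le j\le w/4$. It is stable under $W$, and under $q\mapsto-q$ when $4\mid w$.

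**Lemma 3.1.** *For each $w\ge1$ there is exactly one form $\mathcal E_w=\vartheta_3^we_w(\lambda)\in M_w$ that has constant term $1$ and is fixed by $U$. It satisfies*

$$e_w\in\mathcal O[\lambda],\qquad e_w\equiv(1-\lambda)^{\lfloor w/4\rfloor}\pmod 2. \tag{3.1}$$

*If $w\ge5$, then $\mathcal E_w\in\mathrm{Eis}_w$.*

*Proof.* Put $X=\vartheta_3(q^4)$ and $Y=\vartheta_2(q^4)$. Then $\vartheta_3=X+Y$ and $\vartheta_4=X-Y$, so

$$\vartheta_2^4=8XY(X^2+Y^2).$$

All exponents in $X^aY^b$ are congruent to $b$ modulo $4$. Hence $U(X^aY^b)$ equals $\vartheta_3^a\vartheta_2^b$ if $4\mid b$, and $0$ otherwise. It follows that $U$ preserves $L_w$, and that for $f\in L_w$ with constant term $f_0$,

$$Uf\equiv f_0\sum_j\binom w{4j}\vartheta_3^{w-4j}\vartheta_2^{4j}\pmod{8L_w}. \tag{3.2}$$

The operator $U$ preserves constant terms. By (3.2), $1-U$ is invertible on the sublattice $f_0=0$, and hence on its complex span. Therefore the fixed space of $U$ in $M_w$ is spanned by

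$$\mathcal E_w=\vartheta_3^w+(1-U)^{-1}(U\vartheta_3^w-\vartheta_3^w)\in L_w .$$

Apply (3.2) to $\mathcal E_w$. Since $\binom w{4j}\equiv\binom{\lfloor w/4\rfloor}j\pmod2$ by Lucas's theorem, we obtain (3.1).

Now let $w\ge5$. The image of $1-U$ on $\mathrm{Eis}_w$ contains only forms with constant term $0$, so it is a proper subspace. Thus $U$ has a nonzero fixed vector in $\mathrm{Eis}_w$, which must be a multiple of $\mathcal E_w$. ∎

For $w\le3$ we have $\mathcal E_w=\vartheta_3^w$, and $\mathcal E_4=\vartheta_3^4+\vartheta_2^4$. These are the classical Eisenstein series of small weight. Put $\mathcal E_0=1$. Lemma 3.1 already gives a spanning theorem in every integral and half-integral weight.

**Corollary 3.2.** *The products $\mathcal E_{4j}(-q)\,\mathcal E_{w-4j}(q)$, $0\le j\le w/4$, form a basis of $M_w$.*

*Proof.* By (3.1), $\mathcal E_{4j}\equiv\vartheta_4^{4j}$ modulo $2L_{4j}$, so $\mathcal E_{4j}(-q)\equiv\vartheta_3^{4j}$. The products are therefore congruent to $\vartheta_3^w(1-\lambda)^{\lfloor w/4\rfloor-j}$, and these form a basis of $L_w/2L_w$. ∎

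We next treat the first seven families.

**Lemma 3.3.** *Let $\rho\le7$, $w=\rho+4i$ and $m=\lfloor w/4\rfloor$. Then*

$$g_{\rho,i}=\frac{e_w+(-1)^ie_w^*}{1+(-1)^ie_w(1)}\in\mathcal O[\lambda], \tag{3.3}$$

*and if $m\ge1$,*

$$g_{\rho,i}\equiv(1-\lambda)^m+\lambda^m\pmod2. \tag{3.4}$$

*Moreover, $g_{\rho,2j}$ lies in $\mathcal O[x]$, has degree exactly $j$ in $x$, and has a leading coefficient of valuation $0$ or $1$.*

*Proof.* For $w\le4$, both sides of (3.3) equal $1$. If $m\ge1$, then $e_w(1)$ is even by (3.1), so the denominator is a unit of $\mathcal O$.

For $w\ge5$, the right side of (3.3) comes from an element of $\mathrm{Eis}_w$ and takes the values $1$ and $(-1)^i$ at $\lambda=0$ and $\lambda=1$. The third cusp matters only for $\rho=4$. In that case $m=i+1$, and the terms in $\lambda^m$ cancel. This proves (3.3), and (3.4) follows from (3.1).

A polynomial in $\mathcal O[\lambda]$ fixed by $*$ lies in $\mathcal O[x]$. Let $j\ge1$ and $i=2j$. Write $e_w=a\lambda^m+b\lambda^{m-1}+\cdots$, where $a$ is odd by (3.1). The coefficient of $\lambda^{2j}$ in $e_w+e_w^*$ is $2a$ if $\rho\le3$, when $m=2j$. It is the odd number $ma+2b$ if $\rho\ge4$, when $m=2j+1$. ∎

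For the eighth family we need more than a congruence modulo $2$.

**Lemma 3.4.** *Let $i\ge0$, and let $\bar i\in\{0,1\}$ be its residue modulo $2$. Then*

$$g_{8,i}=t^{\bar i}\Big(1+\sum_{l\ge1}4^lu_lx^l\Big)\quad\text{with all }u_l\in\mathcal O. \tag{3.5}$$

*In particular, $g_{8,i}\equiv1\pmod2$ in $\mathcal O[\lambda]$.*

*Proof.* The polynomial $g_{8,i}$ has the parity of $i$ in $t$ and equals $1$ at $t=1$. Since $t^2=1-4x$, it suffices to show that $g_{8,i}\in\mathcal O[t]$.

Put $m=i+2$, $k=2m$ and $\mathcal E=\mathcal E_{2k}$. For $n\ge1$, the $n$-th coefficient of $2^{k-1}F_2-F_1$ is a constant times $\sum_{d\mid n,\ d\text{ odd}}d^{k-1}$, which is unchanged by $n\mapsto2n$. Hence

$$(2^{k-1}-1)\mathcal E=2^{k-1}F_2-F_1,$$

and the even part of $\mathcal E(q)$ is $\mathcal E(q^2)$. From (2.3) and (2.4) we obtain

$$(2^k-1)G_{8,i}=(2^{k-1}-1)\,\mathcal E(-q)+2^{k-1}F_2, \tag{3.6}$$

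$$(2^{k-1}-2)F_2=(2^{k-1}-1)\big(\mathcal E(q)+\mathcal E(-q)+(-1)^mW\mathcal E\big). \tag{3.7}$$

We show that both terms on the right of (3.6) lie in $\vartheta_3^{2k}\mathcal O[t]$.

By (3.7), $2F_2\in L_{2k}$. Since $k-2\ge m$, this gives $2^{k-1}F_2\in2^mL_{2k}$. As $2\lambda=1-t$, we have $2^mL_{2k}\subset\vartheta_3^{2k}\mathcal O[t]$.

For the other term, put $A=(\vartheta_3^4+\vartheta_4^4)/2$ and $B=(\vartheta_3^4-\vartheta_4^4)/2$. By Lemma 3.1, $\mathcal E\in\mathcal O[A,B]$. The series $A$ is even in $q$ and $B$ is odd, so

$$\mathcal E(q^2)\in\mathcal O[A,B^2]=\mathcal O[A,\vartheta_3^4\vartheta_4^4].$$

Landen's formulas give $A=\vartheta_3(q^2)^4+\vartheta_2(q^2)^4$ and $\vartheta_3\vartheta_4=\vartheta_4(q^2)^2$. Hence $\mathcal E\in\mathcal O[\vartheta_3^4+\vartheta_2^4,\vartheta_4^8]$. Replacing $q$ by $-q$ gives $\mathcal E(-q)\in\mathcal O[\vartheta_3^4t,\vartheta_3^8]$, as required. ∎

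## 4. The convolution form of sums of squares identities

In this section we construct bases from products of two of our families, and deduce Theorem 1.1.

**Theorem 4.1.** *Let $1\le\rho\le\rho'\le8$, with $\rho\le7$, and let $d\ge0$. The products $G_{\rho,i}\,G_{\rho',d-i}$, $i\in I$, form a basis of $\vartheta_3^{\rho+\rho'}R_d$ in each of the following cases.*

- **(a)** *$\rho'=8$, and $I$ is the set of even integers in $[0,d]$.*
- **(b)** *$\rho'=8$, and $I$ is the set of integers in $[d/2,d]$.*
- **(c)** *$\rho'\le7$, and $I$ is the set of integers in $[0,d/2]$.*
- **(d)** *$\rho\le3<\rho'\le7$, $d$ is even, and $I$ is the set of even integers in $[0,d]$.*

*Proof.* In each case $|I|=\lfloor d/2\rfloor+1=\dim R_d$. It therefore suffices to prove that the polynomials $g_{\rho,i}g_{\rho',d-i}$ are linearly independent. We may assume $d\ge1$.

*Case (a).* For $0\le j\le d/2$ write

$$g_{\rho,2j}\,g_{8,d-2j}=t^{\bar d}\sum_{0\le l\le d/2}a_{jl}x^l .$$

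Let $\kappa_j\in\{0,1\}$ be the valuation of the leading coefficient of $g_{\rho,2j}$. Lemmas 3.3 and 3.4 give

$$v(a_{jl})\ge0\ \ (l<j),\qquad v(a_{jj})=\kappa_j,\qquad v(a_{jl})\ge\kappa_j+2(l-j)\ \ (l>j).$$

Consequently

$$v(a_{jl})>\kappa_j+\tfrac32(l-j)\qquad\text{whenever }l\ne j .$$

For every permutation $\pi$ we have $\sum_j(\pi(j)-j)=0$. So in the expansion of $\det(a_{jl})$ the diagonal term has valuation $\sum_j\kappa_j$, and every other term has larger valuation. The determinant is therefore nonzero.

*Preparation for the other cases.* Put $\epsilon=\lfloor\rho/4\rfloor\in\{0,1\}$, and set

$$h_i=e_{\rho+4i}\,g_{8,d-i}\ \text{ in case (b)},\qquad h_i=g_{\rho,i}\,e_{\rho'+4(d-i)}\ \text{ in cases (c), (d)}.$$

By (2.2) and (3.3), $g_{\rho,i}g_{\rho',d-i}$ is a nonzero multiple of $h_i+(-1)^dh_i^*$. A linear dependence would thus give

$$h=\sum_{i\in I}\gamma_ih_i,\qquad h^*=-(-1)^dh, \tag{4.1}$$

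with $\gamma_i\in\mathcal O$ not all even. We derive a contradiction.

*Case (b).* Here $h_i\equiv(1-\lambda)^{i+\epsilon}\pmod2$. The reduction of $h$ is therefore nonzero and divisible by $(1-\lambda)^{\lceil d/2\rceil+\epsilon}$. By (4.1) it is also divisible by $\lambda^{\lceil d/2\rceil+\epsilon}$. Hence $\deg h\ge d+2\epsilon$. On the other hand $\deg h\le d+\epsilon$, and (4.1) forces $\deg h\not\equiv d\pmod2$. These conditions are incompatible.

*Cases (c) and (d).* Put $\epsilon'=\lfloor\rho'/4\rfloor$, $M=d+\epsilon+\epsilon'$ and $m_i=i+\epsilon$. The polynomials $b_l=\lambda^l(1-\lambda)^{M-l}$, $0\le l\le M$, form an $\mathcal O$-basis of the polynomials of degree at most $M$. By (3.1) and (3.4), modulo $2$,

$$h_i\equiv b_0+b_{m_i}\ \ (m_i>0),\qquad h_i\equiv b_0\ \ (m_i=0).$$

Write $h=\sum_l\eta_lb_l$. Then (4.1) says that $\eta_{M-l}=-(-1)^d\eta_l$. If $m_i>0$, then $\eta_{m_i}\equiv\gamma_i\pmod2$.

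Suppose that $m_i>0$ and $m_i\ne M/2$. Then $M-m_i$ is neither $0$ nor any $m_{i'}$. In case (c) this holds because all $m_{i'}\le M/2$. In case (d) it holds because $M$ is odd and all $m_{i'}$ are even. So $\eta_{M-m_i}$ is even, and hence $\gamma_i$ is even.

If $m_i=M/2$, we are in case (c) with $\epsilon=\epsilon'$ and $d=2i$. Then $\eta_{m_i}=-\eta_{m_i}$, so again $\gamma_i$ is even.

This leaves only $\gamma_0$, in the case $m_0=0$. We now have $h\equiv\gamma_0b_0$, and comparing $\eta_0$ with $\eta_M$ shows that $\gamma_0$ is even. This is the desired contradiction. ∎

*Proof of Theorem 1.1.* Take $d=2J-2$. If $8\nmid s$, apply Theorem 4.1(a) with $\rho=s-8J$. If $8\mid s$, apply Theorem 4.1(d) with $(\rho,\rho')=(2,6)$. By (2.2), the products in (1.3) then form a basis of

$$\vartheta_3^{\rho+\rho'}R_d=\{\vartheta_3^sP(x):P\in\mathbb Q[x],\ \deg P<J\}.$$

This space contains $\vartheta_3^s$. Since $x=16q+\cdots$, each of its elements is determined by the coefficients of $q^0,\dots,q^{J-1}$. ∎

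Applying $T$ to (1.3) gives the formula for $s$ triangular numbers, with the same coefficients:

$$\vartheta_2^s=\sum_{j=1}^Jc_j\,(T\mathcal S_{w_j})(T\mathcal S_{s-w_j}).$$

Here $T\mathcal S_w$ is the Eisenstein part of $\vartheta_2^w$.

*Remark.* The one pair omitted from Theorem 4.1 is $\rho=\rho'=8$, which is settled by Tasaka [18, Theorem 3]. Thus, for every pair of families and every $j\ge0$, the series $\vartheta_3^{\rho+\rho'+8j}$ is a combination of products taken from that pair. With even $\rho$ and $\rho'$ this gives Lambert series formulas, of the kind proposed by Chan and Chua [3, 5], in every even residue class modulo $8$. We assert uniqueness only for the index sets listed in Theorem 4.1.

## 5. The determinant form of sums of squares identities

In this section we determine the span of the minors of Milne's matrix. An *index pair of size $n$* is a pair $(\alpha,\beta)$, where $\alpha$ lists $n$ distinct positive integers and $\beta$ lists $n$ distinct nonnegative integers. Its *degree* is $\sum_i(\alpha_i+\beta_i)$, which is at least $n^2$. Up to sign, the $n\times n$ minors of $(\mu_{i+j-1})$ are the determinants

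$$D(\alpha,\beta)=\det(\mu_{\alpha_i+\beta_j})_{1\le i,j\le n}.$$

**Theorem 5.1.** *Let $n\ge2$ and $d\ge0$. The minors $D(\alpha,\beta)$ of size $n$ and degree $n^2+d$ span $\vartheta_3^{4n^2}R_d$ over $\mathbb Q$.*

One inclusion follows from the order of vanishing at a cusp, as in Zagier's proof [19].

**Lemma 5.2.** *Each of these minors lies in $\vartheta_3^{4n^2}R_d$.*

*Proof.* By (2.5) and the Cauchy–Binet formula,

$$TD(\alpha,\beta)=(-1)^d2^n\sum_{\substack{r_1>\dots>r_n\ge1\\ \text{odd}}}\det(r_l^{2\alpha_i-1})\,\det(r_l^{2\beta_j})\prod_{l=1}^n\frac{q^{r_l}}{1-q^{2r_l}}. \tag{5.1}$$

This is $O(q^{n^2})$, since $1+3+\dots+(2n-1)=n^2$.

Because $\mu_m\in\vartheta_3^4R_{m-1}$, the minor is a homogeneous polynomial of degree $n^2+d$ in $\vartheta_3^4$ and $\vartheta_4^4-\vartheta_2^4$. Its parity in the second variable is that of $n^2+d-n\equiv d$. By (2.1), $T$ sends these two variables to $16q+\cdots$ and $2+\cdots$. So the polynomial is divisible by $(\vartheta_3^4)^{n^2}$. ∎

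For the other inclusion we reduce modulo $2$. In $\mathbb F_2[\lambda]$ put $p_m=\lambda^m+(1+\lambda)^m$ for $m\ge1$. Then

$$p_m(0)=1,\qquad \deg p_m=m-2^{v(m)},\qquad p_{2^r}=1 .$$

Define the *weight* of a permutation $\pi$ to be $\sum_iv(\alpha_i+\beta_{\pi(i)})$, and put

$$\Pi(\alpha,\beta)=\sum_{\pi\text{ of maximal weight}}\ \prod_ip_{\alpha_i+\beta_{\pi(i)}} .$$

By the von Staudt–Clausen theorem, the constant $(2^{2m}-1)B_{2m}/(4m)$ has valuation $-3-v(m)$. It follows from (2.5) and (3.4) that, for a pair of degree $K$, a suitable power of $2$ times $D(\alpha,\beta)/\vartheta_3^{4K}$ lies in $\mathcal O[\lambda]$ and reduces to $\Pi(\alpha,\beta)$.

Let $V_{n,d}$ be the $\mathbb F_2$-span of the polynomials $\Pi(\alpha,\beta)$ of size $n$ and degree $n^2+d$. In view of Lemma 5.2, Theorem 5.1 will follow from

$$\dim V_{n,d}\ge\lfloor d/2\rfloor+1. \tag{5.2}$$

Let $Q$ be a power of $2$. We say that $(\alpha,\beta)$ *occupies* the residue classes of the numbers $\alpha_i$ and $-\beta_j$ modulo $Q$. The other classes are *free*.

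**Lemma 5.3 (Bordering).** *Let $(\alpha,\beta)$ have size $n$. Let $1\le c\le Q$ represent a free class modulo $Q$, and let $m$ be a positive multiple of $Q$. Adjoin $\alpha_{n+1}=c$ and $\beta_{n+1}=m-c$. This raises the degree by $m$, occupies only the one further class $c$, and multiplies $\Pi$ by $p_m$.*

*Proof.* Only the last claim needs proof. Suppose that a permutation uses the positions $(n+1,j)$ and $(i,n+1)$, with $i,j\le n$. The indices $a=c+\beta_j$ and $b=\alpha_i+m-c$ at these positions are not divisible by $Q$.

Use the positions $(n+1,n+1)$ and $(i,j)$ instead. The new indices are $m$ and $a+b-m$, and

$$v(m)>\max(v(a),v(b)),\qquad v(a+b-m)\ge\min(v(a),v(b)).$$

So the weight increases strictly. Hence every permutation of maximal weight fixes $n+1$, and the claim follows. ∎

We call this operation *bordering by $m$ modulo $Q$*. Bordering by $Q$ modulo $Q$ leaves $\Pi$ unchanged.

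*Proof of Theorem 5.1.* We prove (5.2) by induction on $n$. For a given $K$ write $f_m=p_mp_{K-m}$, where $0<m<K$.

*Step 1: $n=2$.* Put $K=d+4$. In the basis $b_l=\lambda^l(1+\lambda)^{K-l}$ we have

$$f_m=b_0+b_K+b_m+b_{K-m}.$$

So the $f_m$ with $1\le m\le K/2$ are linearly independent. Choose $m_0$ in this range with $v(m_0)+v(K-m_0)$ minimal. For each other $m$ in the range, the pair $\alpha=(m,m_0)$, $\beta=(0,K-m-m_0)$ has $\Pi=f_m$ or $\Pi=f_m+f_{m_0}$. This gives $\lfloor K/2\rfloor-1=\lfloor d/2\rfloor+1$ independent elements.

*Step 2: reflection.* Let $n\ge3$, let $Q$ be the least power of $2$ with $Q\ge n$, and put $n'=Q-n$. Then $Q\ge4$ and $n'<n$.

Suppose that $n'\ge2$. A pair of size $n'$ leaves at least $Q-2n'=n-n'$ classes free modulo $Q$. Border it $n-n'$ times by $Q$. The size becomes $n$, and the degree rises by $Q(n-n')=n^2-n'^2$. Hence $V_{n',d}\subset V_{n,d}$, and (5.2) follows by induction. The cases $n=Q-1$ and $n=Q$ remain.

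*Step 3: $n=Q-1$ or $n=Q$.* Put $K=Q+d+1$ if $n=Q-1$, and $K=Q+d$ if $n=Q$. We claim:

> If a pair of size $2$ and degree $K$ occupies at most three classes modulo $Q$, then its polynomial $\Pi$ lies in $V_{n,d}$.

To see this, border the pair $Q-3$ times by $Q$ modulo $Q$. The result has size $Q-1$ and degree $K+Q(Q-3)$. If $n=Q-1$, this degree is $n^2+d$. If $n=Q$, border once more by $2Q$ modulo $2Q$, which is possible because at most $2Q-2$ of those classes are occupied. The degree then becomes $Q^2+d$. This proves the claim.

Let $0<m<K$ with $Q\mid m$. Bordering the pair $\alpha=(K-m)$, $\beta=(0)$ by $m$ modulo $Q$ and applying the claim gives

$$f_m=f_{K-m}\in V_{n,d}. \tag{5.3}$$

Next let $1\le l<(K-Q)/2$ and $u=K-Q-2l$. The pair $\alpha=(l,l+Q)$, $\beta=(0,u)$ has degree $K$ and occupies at most three classes. Its two permutations contribute $f_l$ and $f_{l+Q}$.

If $Q$ divides neither $l$ nor $K-l$, the two weights are equal, and the claim gives $f_l+f_{l+Q}\in V_{n,d}$. Otherwise both $f_l$ and $f_{l+Q}$ lie in $V_{n,d}$ by (5.3). Direct expansion gives

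$$f_l+f_{l+Q}=x^lp_Qp_u=x^lp_u. \tag{5.4}$$

If $K>Q$, then (5.3) also gives $f_Q=p_{K-Q}\in V_{n,d}$. Altogether,

$$x^l\,p_{K-Q-2l}\in V_{n,d}\qquad\text{for }0\le l<(K-Q)/2. \tag{5.5}$$

These polynomials are independent, since the $l$-th vanishes to order exactly $l$ at $\lambda=0$. Their number is $\lfloor d/2\rfloor+1$, unless $n=Q$ and $d$ is even.

*Step 4: $n=Q$ and $d=2l$.* Here (5.5) supplies $d/2$ polynomials, all of degree less than $d$ in $\lambda$. It suffices to find an element of $V_{n,d}$ of degree exactly $d$.

If $Q\nmid l$, take $\alpha=(l,l+Q)$ and $\beta=(0,Q)$. The two weights are equal, and the expansion in (5.4) gives $\Pi=x^l$. Only two classes are occupied. Bordering $Q-2$ times by $Q$ gives size $Q$ and degree $Q^2+d$. So $x^l\in V_{n,d}$, and it has degree $d$ in $\lambda$.

If $Q\mid l$, take $\alpha=(Q+d)$ and $\beta=(0)$. Only one class is occupied. Bordering $Q-1$ times by $Q$ gives $p_{Q+d}\in V_{n,d}$. Since $2Q\mid d$, this polynomial has degree $(Q+d)-Q=d$.

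This proves (5.2) in all cases. ∎

*Proof of Theorem 1.2.* The series $\vartheta_3$ and $\vartheta_2^4$ are algebraically independent, so only minors of weight $s/2$ are relevant. By Theorem 5.1, $\vartheta_3^s$ is in their span exactly when $s=4n^2+4d$ for some $d\ge0$ and $\vartheta_3^{4d}\in R_d$. The last condition holds exactly when $d$ is even. ∎

The product of the two determinants in (5.1) equals $\prod_l r_l\prod_{l<l'}(r_l^2-r_{l'}^2)^2$ times two Schur functions of $r_1^2,\dots,r_n^2$, of total degree $d$. Applying $T$ to Theorem 1.2 therefore extends the first Kac–Wakimoto identity, which is the case $j=0$ below.

**Corollary 5.4.** *For every $n\ge2$ and $j\ge0$ there is a homogeneous symmetric polynomial $P$ of degree $2j$, with rational coefficients, such that*

$$\vartheta_2^{4n^2+8j}=\sum_{\substack{r_1>\dots>r_n\ge1\ \mathrm{odd}\\ y_1,\dots,y_n\ge1\ \mathrm{odd}}}P(r_1^2,\dots,r_n^2)\ r_1\cdots r_n\prod_{l<l'}(r_l^2-r_{l'}^2)^2\ q^{r_1y_1+\dots+r_ny_n}.$$

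## 6. The 17 to 24 and 44 squares identities

In this section we write out the first cases of Theorems 1.1 and 1.2.

For $1\le\rho\le8$ we have $\mathcal S_{8+\rho}=\vartheta_3^{8+\rho}(1-\gamma_\rho x)$. The coefficient of $q$, computed from the formulas of Section 2, gives

$$(\gamma_1,\dots,\gamma_8)=\Big(\tfrac2{17},\ \tfrac25,\ \tfrac{22}{31},\ 1,\ \tfrac{871}{691},\ \tfrac{91}{61},\ \tfrac{73}{43},\ \tfrac{32}{17}\Big).$$

Eliminating $x$ yields the case $J=2$, $8\nmid s$, of Theorem 1.1.

**Corollary 6.1.** *For $1\le\rho\le7$,*

$$(32-17\gamma_\rho)\,\vartheta_3^{16+\rho}=32\,\mathcal S_8\mathcal S_{8+\rho}-17\gamma_\rho\,\mathcal S_{16}\mathcal S_\rho .$$

*In particular,*

$$309\,\vartheta_3^{19}=496\,\mathcal S_8\mathcal S_{11}-187\,\mathcal S_{16}\mathcal S_3,\qquad 135\,\vartheta_3^{23}=1376\,\mathcal S_8\mathcal S_{15}-1241\,\mathcal S_{16}\mathcal S_7 .$$

The next identities are the cases $(n,j)=(2,1)$ and $(3,1)$ of Theorem 1.2. By Lemma 5.2, both sides of each lie in $\vartheta_3^s(\mathbb Q+\mathbb Qx)$, so it is enough to compare the coefficients of $q^0$ and $q^1$.

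**Corollary 6.2.** *With $\mu_m$ as in (1.1),*

$$315\,\vartheta_3^{24}=1152\,(\mu_1\mu_5-\mu_3^2)-12800\,(\mu_2\mu_4-\mu_3^2),$$

$$\frac{382725}{4096}\,\vartheta_3^{44}=37\begin{vmatrix}\mu_1&\mu_2&\mu_3\\ \mu_2&\mu_3&\mu_4\\ \mu_5&\mu_6&\mu_7\end{vmatrix}-138\begin{vmatrix}\mu_1&\mu_2&\mu_3\\ \mu_3&\mu_4&\mu_5\\ \mu_4&\mu_5&\mu_6\end{vmatrix}.$$

## References

1. H. Bachmann and J.-W. M. van Ittersum, *An elementary proof that the space of modular forms is spanned by products of at most two Eisenstein series*, arXiv:2611.36045.
2. L. A. Borisov and P. E. Gunnells, *Toric modular forms of higher weight*, J. Reine Angew. Math. **560** (2003), 43–64.
3. H. H. Chan and K. S. Chua, *Representations of integers as sums of 32 squares*, Ramanujan J. **7** (2003), 79–89.
4. H. Cohen, *Sums involving the values at negative integers of $L$-functions of quadratic characters*, Math. Ann. **217** (1975), 271–285.
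5. S. Cooper, *The cubic Chan–Chua conjecture*, Experiment. Math. **17** (2008), 439–442.
6. M. Dickson and M. Neururer, *Products of Eisenstein series and Fourier expansions of modular forms at cusps*, J. Number Theory **188** (2018), 137–164.
7. S. Fukuhara and Y. Yang, *A basis for $S_k(\Gamma_0(4))$ and representations of integers as sums of squares*, Ramanujan J. **28** (2012), 25–43.
8. G. H. Hardy, *On the representation of a number as the sum of any number of squares, and in particular of five*, Trans. Amer. Math. Soc. **21** (1920), 255–284.
9. Ö. Imamoğlu and W. Kohnen, *Representations of integers as sums of an even number of squares*, Math. Ann. **333** (2005), 815–829.
10. V. G. Kac and M. Wakimoto, *Integrable highest weight modules over affine superalgebras and number theory*, in Lie Theory and Geometry, Progr. Math. **123**, Birkhäuser, 1994, 415–456.
11. N. Koblitz, *Introduction to Elliptic Curves and Modular Forms*, 2nd ed., Springer, 1993.
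12. W. Kohnen, *Modular forms of half-integral weight on $\Gamma_0(4)$*, Math. Ann. **248** (1980), 249–266.
13. S. C. Milne, *Infinite families of exact sums of squares formulas, Jacobi elliptic functions, continued fractions, and Schur functions*, Ramanujan J. **6** (2002), 7–149; arXiv:math/0008068.
14. K. Ono, *Representations of integers as sums of squares*, J. Number Theory **95** (2002), 253–258.
15. R. A. Rankin, *Sums of squares and cusp forms*, Amer. J. Math. **87** (1965), 857–860.
16. R. A. Rankin, *Modular Forms and Functions*, Cambridge University Press, 1977.
17. H. Rosengren, *Sums of squares from elliptic pfaffians*, Int. J. Number Theory **4** (2008), 873–902.
18. K. Tasaka, *On a conjecture for representations of integers as sums of squares and double shuffle relations*, Ramanujan J. **33** (2014), 1–21; arXiv:1112.5696.
19. D. Zagier, *A proof of the Kac–Wakimoto affine denominator formula for the strange series*, Math. Res. Lett. **7** (2000), 597–604.
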